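\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Decompositions of handlebody automorphisms]
{Non-uniqueness of Nielsen-Thurston decompositions of handlebody automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K20, Secondary 57K30, 37E30}
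\keywords{handlebody group, compression body, reducing surface, pseudo-Anosov.}

\begin{document}

\begin{abstract}
Oertel showed that an automorphism of a $3$-dimensional handlebody can be cut
along invariant surfaces into basic pieces, and asked whether this decomposition is unique.
We show that uniqueness fails in every genus at least $3$,
even for automorphisms that are pseudo-Anosov on the boundary.
In general, the automorphism determines neither the homeomorphism types of the pieces nor their number.
We also construct generic automorphisms that have a reducible power,
which rules out a conjugation-invariant choice of reducing surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be an orientable $3$-dimensional handlebody of genus $g$.
An \emph{automorphism} of $V$ is an isotopy class of orientation-preserving
self-homeomorphisms of $V$. Automorphisms form the \emph{handlebody group} $\MCG(V)$,
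which embeds in the mapping class group of $\partial V$ by restriction.
A mapping class of a surface splits along an invariant multicurve into periodic and
pseudo-Anosov pieces, and by Birman-Lubotzky-McCarthy \cite{BLM83}
there is a canonical multicurve that does this.
Oertel \cite{Oer02} developed a counterpart of this splitting for handlebodies and compression bodies.
He proved that an automorphism of $V$ is periodic, or \emph{generic},
or has an invariant \emph{reducing surface}, and that repeated reduction
decomposes it into basic pieces \cite[Theorem 4.1]{Oer02}.
Generic automorphisms play the role of pseudo-Anosov maps.
They were studied further in \cite{Car04, Car06, CO05}.

Oertel asked whether his decomposition is unique \cite[Question 9.11]{Oer02}.
Andrew-Hensel-Hughes-Wade \cite[Problem 2]{AHHW25} single out this question
and point to its relevance for the conjugacy problem and for stable commutator length in $\MCG(V)$.
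In this paper we answer it in the negative.

We only need to consider automorphisms $f$ that are pseudo-Anosov on $\partial V$.
A reducing surface for such an $f$ is closed:
it is the interior boundary of a proper $f$-invariant compression body in $V$ with
exterior boundary $\partial V$.
By a \emph{closed decomposition of length $k$} of $f$ we mean a sequence of handlebodies
$$ V = U_0 \supset U_1 \supset \cdots \supset U_k , $$
all preserved by one representative of $f$, such that
each $\Cl(U_{i-1} - U_i)$ is a compression body on which $f$ is generic,
and $f$ is periodic on $U_k$.
(See Section \ref{subsec:reducing} for details.)
The $k$ compression bodies and $U_k$ are the \emph{pieces} of the decomposition.
In Section \ref{sec:many} we prove the following.

\begin{thm}
\label{intro:many}
Let $V$ be a handlebody of genus $g \geq 3$.
\begin{enumerate}
\item
Some automorphism of $V$, pseudo-Anosov on $\partial V$, has at least
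$\binom{g}{\lfloor g/2 \rfloor}$ pairwise non-isotopic closed decompositions of length $1$.
\item
If $g \geq 4$, then some automorphism of $V$, pseudo-Anosov on $\partial V$, has two closed
decompositions of length $1$ such that no piece of one is homeomorphic to a piece of the other.
\end{enumerate}
\end{thm}

The bound $g \geq 3$ is optimal, because in genus $2$ an automorphism that is pseudo-Anosov on the
boundary has no reducing surface (Remark \ref{rem:genus two}).
One might still hope that the number of generic pieces is an invariant, as in the
Jordan-H\"older theorem. This fails as well.

\begin{thm}
\label{intro:length}
Let $k \geq 2$, and let $V$ be a handlebody of genus $g \geq 2k+1$.
Then some automorphism of $V$, pseudo-Anosov on $\partial V$, has
a closed decomposition of length $1$ and a closed decomposition of length $k$.
\end{thm}

The automorphisms in these two theorems induce the trivial outer automorphism of $\pi_1(V)$,
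and they are the identity on the innermost handlebody of each decomposition.
Both theorems are special cases of Theorem \ref{thm:realization},
which allows us to prescribe a whole partially ordered set of invariant handlebodies.

Even if decompositions are not unique, there could be a preferred one,
in the way that the canonical reduction system is preferred among the
invariant multicurves of a mapping class.
In Section \ref{sec:powers} we exclude this possibility by means of the following result.

\begin{thm}
\label{intro:power}
For each $n \geq 2$, the handlebody of genus $2n$ has a generic automorphism $\phi$
such that $\phi^n$ has a closed reducing surface.
\end{thm}

\begin{cor}
\label{intro:canonical}
Let $V$ be a handlebody of even genus at least $4$.
It is impossible to assign, to every $f \in \MCG(V)$ that is pseudo-Anosov on $\partial V$ and
not generic, an isotopy class $R(f)$ of closed reducing surfaces for $f$ in such a way that
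$R(hfh^{-1}) = h(R(f))$ for all $h \in \MCG(V)$.
\end{cor}

The closest earlier results concern compressions of surface homeomorphisms.
Casson-Long \cite{CL85} proved that a pseudo-Anosov map extends over only finitely many
minimal compression bodies, and Agol-Ren \cite{AR26} generalized this, up to symmetries,
to all surface homeomorphisms.
A pseudo-Anosov map can extend over two different handlebodies (Long \cite{Lon90}),
and even over infinitely many that contain a common invariant compression body
\cite[Example 6.2]{AR26}.
Biringer-Johnson-Minsky \cite{BJM13} gave a pseudo-Anosov map that does not extend,
even partially, into a given handlebody although its square extends over it.
For Oertel's question one needs more: the compression bodies must be minimal,
and they must all lie in a single handlebody over which the map extends.

To arrange this, we work in the intersection of the mapping class groups of several
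compression bodies in $V$.
Elements of this intersection come from a product of three Dehn twists that is known to extend
over both sides of a weakly reducible Heegaard splitting.
We take iterated commutators of these, as in the usual construction of Brunnian braids.
Further reducing surfaces are then excluded by the action on the homology of double covers
(Section \ref{sec:criterion}).

\vspace{1em}

All manifolds below are compact and oriented, and all homeomorphisms preserve orientation.
We write $\Cl$ for closure, $\Int$ for interior, and $\tau_\gamma$ for the right-handed
Dehn twist about a simple closed curve $\gamma$.
Maps are composed from right to left, and $[u,v] = uvu^{-1}v^{-1}$.

\section{Preliminaries}

\subsection{Compression bodies}

Let $\Sigma$ be a closed connected surface of positive genus.
A \emph{compression body} $W$ is obtained from $\Sigma \times [0,1]$ by attaching
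$2$-handles along disjoint curves in $\Sigma \times \{0\}$ and filling the resulting spheres
with balls.
Its \emph{exterior boundary} is $\partial_e W = \Sigma \times \{1\}$,
and the rest of $\partial W$ is its \emph{interior boundary} $\partial_i W$.
If $\partial_i W$ is empty, then $W$ is a handlebody.
Otherwise $W$ is obtained from $\partial_i W \times [0,1]$ by attaching $1$-handles.
A \emph{meridian} of $W$ is an essential simple closed curve in $\partial_e W$
that bounds a disk in $W$.
We denote by $\MCG(W)$ the group of automorphisms of the pair $(W, \partial_e W)$.
General references are \cite{Bon83} and \cite[Section 2]{BV17}.

Let $\mathcal{D}$ be a union of disjoint properly embedded disks in $W$ with boundary in $\partial_e W$.
The \emph{sub-compression body} $C \subset W$ \emph{defined by} $\mathcal{D}$ is
a regular neighborhood of $\partial_e W \cup \mathcal{D}$,
together with those complementary components that are balls.
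Each component of $\Cl(W - C)$ is a compression body whose exterior boundary
is a component of $\partial_i C$.
We say that $C$ is \emph{proper} if $C$ is not a collar of $\partial_e W$,
and $\Cl(W - C)$ is neither empty nor a collar of $\partial_i W$.
The following lemma is standard.

\begin{lem}
\label{lem:basic}
Let $C$ be a sub-compression body of a compression body $W$.
\begin{enumerate}
\item
The restriction $\MCG(W) \to \MCG(\partial_e W)$ is injective.
\item
An automorphism $f$ of $W$ has a representative preserving $C$
if and only if $f|_{\partial_e W}$ extends to a self-homeomorphism of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), see \cite[Lemma 3.2]{McC06}.
In (2), suppose that $f|_{\partial_e W}$ extends to $f' : C \to C$, and let $\mathcal{D}$ define $C$.
Then $\mathcal{D}$ and $f (f')^{-1}(\mathcal{D})$ have the same boundary,
and the latter defines $f(C)$.
Since $W$ is irreducible, the two disk systems are isotopic rel boundary.
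Hence $f(C)$ is isotopic to $C$. The converse is clear.
\end{proof}

In the situation of (2) we say that $f$ \emph{preserves} $C$, or that it preserves $\Cl(W-C)$.
By (1), the induced automorphism of $C$ depends only on $f$.
So does the induced automorphism of $\partial_i C$, and hence that of $\Cl(W - C)$.
Thus passing to either part is a homomorphism on the stabilizer of $C$.
If $f$ preserves each of several nested sub-compression bodies, then by repeated use of (2)
it has a representative that preserves all of them.

\subsection{Reducing surfaces}
\label{subsec:reducing}

We recall the part of Oertel's terminology that we need; see \cite{Oer02, CO05}.
A \emph{closed reducing surface} for $f \in \MCG(W)$ is the interior boundary
of a proper sub-compression body preserved by $f$.
As we have just seen, such a surface is rigid in the sense of \cite{CO05}:
the automorphisms obtained by cutting along it are determined by $f$.
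The other kinds of reducing surfaces give rise to invariant multicurves in $\partial_e W$,
so they do not occur when $f|_{\partial_e W}$ is pseudo-Anosov.
For a compression body $W$ that is not a product, $f \in \MCG(W)$ is \emph{generic}
if $f|_{\partial_e W}$ is pseudo-Anosov and $f$ has no closed reducing surface.

In a closed decomposition $V = U_0 \supset \cdots \supset U_k$, we require
$\Cl(U_{i-1} - U_i)$ to be a proper sub-compression body of $U_{i-1}$.
Thus $\partial U_i$ is a closed reducing surface for the automorphism induced on $U_{i-1}$.
A closed decomposition is therefore an outcome of Oertel's reduction process
in which every piece is generic or periodic.

\begin{remark}
\label{rem:genus two}
A proper sub-compression body of the genus-$2$ handlebody is defined by a single disk.
If the disk separates, then its boundary is the only meridian of the compression body.
Otherwise its boundary is the only non-separating meridian \cite[Section 2]{BV17}.
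In both cases an automorphism preserving the compression body fixes a curve,
and so it is not pseudo-Anosov on the boundary.
\end{remark}

\subsection{Slides and eyeglass twists}
\label{subsec:slides}

Let $C$ be a compression body, and let $\Pi \subset \partial_e C$ be a pair of pants
with boundary curves $\alpha$, $\beta$ and $\delta$.

\begin{lem}
\label{lem:pants}
If $\alpha$ bounds a disk $D$ in $C$, then $\tau_\alpha$ and $\tau_\delta \tau_\beta^{-1}$
extend to homeomorphisms of $C$ that are the identity on $\partial_i C$.
\end{lem}

\begin{proof}
The first extends as a twist about $D$.
The second extends as a twist about the annulus obtained by pushing the interior
of $\Pi \cup D$ into $\Int C$.
\end{proof}

Suppose that $\partial_i C$ is connected and non-empty, and that $D$ is a foot of a $1$-handle $h$ of $C$.
Then the extension of $\tau_\delta \tau_\beta^{-1}$ is a \emph{slide} of $h$:
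it drags $D$ once around the core of the annulus $\Pi \cup D$.
Take a base point on $\partial_i C$, and write
$\pi_1(C) = \pi_1(\Cl(C - h)) * \langle x \rangle$, where $x$ runs once over $h$ and leaves it through $D$.
For $u \in \pi_1(\Cl(C - h))$, let $R_u$ be the automorphism of $\pi_1(C)$ that fixes the first factor
and sends $x$ to $xu$. We have $R_u R_v = R_{uv}$.
The slide induces $R_u$, where $u$ is the core of $\Pi \cup D$, suitably oriented and
joined to the base point by the final segment of $x$.
The twist about $D$ induces the identity.

The product
$$ \varepsilon = \tau_\delta \tau_\alpha^{-1} \tau_\beta^{-1} $$
is called an \emph{eyeglass twist} with \emph{lenses} $\alpha$ and $\beta$, after
Freedman-Scharlemann \cite{FS18}.
It is symmetric in the two lenses.
By Lemma \ref{lem:pants}, it extends over $C$, as the identity on $\partial_i C$,
as soon as \emph{one} lens is a meridian of $C$.
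This observation is used for Heegaard splittings by Namazi \cite{Nam07} and
Johnson-Rubinstein \cite{JR13}, and for bridge decompositions by
Hirose-Iguchi-Kin-Koda \cite[Section 2.3]{HIKK22}.

\subsection{Subgroups of mapping class groups}

Let $\Sigma$ be a closed connected surface of genus at least $2$.
A subgroup of $\MCG(\Sigma)$ is \emph{irreducible} if it preserves no non-empty multicurve.
It is \emph{non-elementary} if it contains two pseudo-Anosov elements
with disjoint pairs of invariant projective measured laminations.

\begin{thm}[Ivanov \cite{Iva92}]
\label{thm:Ivanov}
An infinite normal subgroup of an irreducible subgroup of $\MCG(\Sigma)$ is irreducible.
An infinite irreducible subgroup is either virtually cyclic or non-elementary.
\end{thm}

\begin{thm}[Maher \cite{Mah11}]
\label{thm:Maher}
Let $\mu$ be a symmetric, finitely supported probability measure on $\MCG(\Sigma)$
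whose support generates a non-elementary subgroup.
Then the probability that the $\mu$-random walk is pseudo-Anosov at time $m$ tends to $1$ as $m \to \infty$.
\end{thm}

We will also use the following well-known fact.

\begin{lem}
\label{lem:coset}
If $J < \MCG(\Sigma)$ is non-elementary, then every coset $\phi J$ contains a pseudo-Anosov element.
\end{lem}

\begin{proof}
By Masur-Minsky \cite{MM99}, the curve graph is Gromov hyperbolic, and the elements acting
loxodromically on it are the pseudo-Anosov ones.
Take loxodromic elements $a, b \in J$ whose fixed points $a^\pm$, $b^\pm$ at infinity are distinct.
After inverting $b$ if necessary, we have $\phi(a^+) \neq b^-$.
For large $m$, the element $\phi a^m b^m$ maps the complement of an arbitrarily small neighborhood of
$b^-$ into an arbitrarily small neighborhood of $\phi(a^+)$. It is therefore loxodromic.
\end{proof}

\section{A homological criterion for genericity}
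\label{sec:criterion}

Let $F$ be a closed connected surface of positive genus, and let $C$ be
obtained from $F \times [0,1]$ by attaching $r \geq 2$ one-handles to $F \times \{1\}$.
We identify $F$ with $\partial_i C = F \times \{0\}$ and take a base point on it. Then
$$ \pi_1(C) = \pi_1(F) * \langle x_1, \ldots, x_r \rangle , $$
where $x_a$ runs once over the $a$th handle and over no other.
In this section we exclude closed reducing surfaces in $C$ by using the homology of double covers.
The representations involved are relative versions of those that
Grunewald-Lubotzky \cite{GL09} studied for free groups.

Let $\chi : \pi_1(C) \to \{\pm 1\}$ be a homomorphism that is non-trivial on $\pi_1(F)$.
Let $\widetilde{C}$ be the corresponding double cover, and $T$ its non-trivial deck transformation.
A tilde on a subspace denotes its preimage. Set
$$ E_\chi(C) = \{ z \in H_1(\widetilde{C}, \widetilde{F}; \Z) \mid Tz = -z \} . $$
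Fix a lift of the base point. For $u \in \pi_1(C)$, let $\tilde{u}$ be the lift of $u$ starting there,
and put $d(u) = [\tilde{u}] - T[\tilde{u}] \in E_\chi(C)$.
Then $d$ vanishes on $\pi_1(F)$ and satisfies $d(uv) = d(u) + \chi(u) d(v)$. It follows that
\begin{equation}
\label{eq:commutator}
d([u, m]) = 2\, d(u) \quad \text{if } m \in \pi_1(F) \text{ and } \chi(m) = -1 .
\end{equation}
Since $C$ deformation retracts onto the union of $F$ and $r$ arcs,
the elements $v_a = d(x_a)$ form a basis of $E_\chi(C) \cong \Z^r$.

An automorphism $f$ of $C$ that acts trivially on $H_1(C; \Z/2)$ has two lifts to $\widetilde{C}$,
which differ by $T$. Their action on $E_\chi(C)$ defines
$$ \theta_\chi(f) \in \GL_r(\Z)/\{\pm 1\} , $$
and $\theta_\chi$ is a homomorphism.
If $f$ is represented by a homeomorphism that is the identity on $F$,
then $\theta_\chi(f)$ is represented by the map $d(u) \mapsto d(f_*(u))$.
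We call $\theta_\chi(f)$ \emph{irreducible} if its characteristic polynomial is irreducible over $\Q$.
This does not depend on the sign.

\begin{prop}
\label{prop:criterion}
Let $\chi_0 : \pi_1(F) \to \{\pm 1\}$ be a non-trivial homomorphism.
Suppose that $f \in \MCG(C)$ acts trivially on $H_1(C; \Z/2)$ and on $H_1(C, F; \Z)$, and
that $\theta_\chi(f)$ is irreducible for every extension $\chi$ of $\chi_0$ to $\pi_1(C)$.
Then $f$ has no closed reducing surface.
\end{prop}

\begin{proof}
Suppose that $f$ preserves a proper sub-compression body $Q$ of $C$.
Write $\Cl(C - Q) = C' \sqcup U$, where $C'$ is the component containing $F$.
Then $C'$ is obtained from $F \times [0,1]$ by attaching some number $r'$ of $1$-handles,
and $U$ is a possibly empty union of handlebodies of positive genus.
Both $C'$ and $U$ are invariant under a representative of $f$.
Since $Q$ is obtained from $\partial_i Q \times [0,1]$ by attaching $1$-handles,
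we have $H_2(C, C' \cup U) = 0$, and the same holds in every double cover. Hence the maps
\begin{align}
H_1(C', F) \oplus H_1(U) &\to H_1(C, F), \label{eq:inj1} \\
H_1(\widetilde{C}', \widetilde{F}) \oplus H_1(\widetilde{U}) &\to H_1(\widetilde{C}, \widetilde{F}) \label{eq:inj2}
\end{align}
are injective.

Assume first that $U = \emptyset$. Since $Q$ is proper, we have $0 < r' < r$.
For any extension $\chi$ of $\chi_0$, the map \eqref{eq:inj2} embeds $E_\chi(C')$ in $E_\chi(C)$
as an invariant subgroup of rank $r'$. This contradicts irreducibility.

Assume next that $U \neq \emptyset$, and let $U'$ be one of its components.
By \eqref{eq:inj1}, $f$ acts trivially on $H_1(U)$. In particular $f(U') = U'$.
The group $H_1(F) \oplus H_1(U')$ is a direct summand of $H_1(C)$,
so $\chi_0$ has an extension $\chi$ that is trivial on $\pi_1(U')$.
For this $\chi$, the preimage of $U'$ consists of two copies of $U'$.
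One of the two lifts of $f$ preserves each copy and acts trivially on its homology.
If $z$ is a non-zero first homology class of one copy, then by \eqref{eq:inj2} the class
$z - Tz$ is a non-zero element of $E_\chi(C)$ fixed by that lift.
As $r \geq 2$, this again contradicts irreducibility.
\end{proof}

\section{Automorphisms with many decompositions}
\label{sec:many}

\subsection{Admissible families}
\label{subsec:families}

Write $V = B \cup h_1 \cup \cdots \cup h_g$, where $B$ is a $3$-ball and the $h_a$ are $1$-handles,
and put $I = \{1, \ldots, g\}$.
Let $P = \partial B \cap \partial V$, which is a sphere with $2g$ holes.
Choose one foot of each $h_a$, and let $\alpha_a \subset \partial P$ be its boundary.

For a non-empty subset $X \subset I$, let $V_X$ be the handlebody $B \cup \bigcup_{a \in X} h_a$.
For $X \neq I$ we push $V_X$ slightly inwards, so that $V_X \subset \Int V_Y$ whenever $X \subsetneq Y$.
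Then
$$ C_{X,Y} = \Cl(V_Y - V_X) $$
is a proper sub-compression body of $V_Y$.
It consists of $\partial V_X \times [0,1]$ and the handles $h_a$ with $a \in Y - X$.
If $f \in \MCG(V)$ preserves $V_X$, we denote the induced automorphism of $V_X$ by $\rho_X(f)$.
Distinct subsets $X$ give non-isotopic surfaces $\partial V_X$,
since their first homology groups have distinct images in $H_1(V)$.

Let $\cF$ be a family of non-empty subsets of $I$ that contains $I$ and at least one other set.
For $X, Y \in \cF$, we write $X \lessdot Y$ if $X \subsetneq Y$ and no member of $\cF$
lies strictly between them.
We call $\cF$ \emph{admissible} if the following hold for every pair $X \lessdot Y$.
\begin{enumerate}
\item[(A1)] The set $Y - X$ has at least two elements.
\item[(A2)] If $Y \neq I$, then every member of $\cF$ that meets $Y - X$ contains $Y$.
\end{enumerate}
Here is the main result of this section.

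\begin{thm}
\label{thm:realization}
Let $\cF$ be an admissible family.
There exists $f \in \MCG(V)$, inducing the trivial outer automorphism of $\pi_1(V)$, such that
\begin{enumerate}
\item $f$ preserves $V_X$ for every $X \in \cF$,
\item $\rho_X(f) = 1$ for every minimal member $X$ of $\cF$, and
\item $f$ induces a generic automorphism of $C_{X,Y}$ whenever $X \lessdot Y$.
\end{enumerate}
In particular, every maximal chain in $\cF$ gives a closed decomposition of $f$.
\end{thm}

Fix an admissible family $\cF$.
Let $G < \MCG(V)$ be the group of automorphisms that preserve $V_X$ for each $X \in \cF$.
The representative is allowed to depend on $X$.
Let $N$ be the normal subgroup of $G$ consisting of the elements that
act trivially on $H_1(\partial V; \Z/2)$, induce the trivial outer automorphism of $\pi_1(V)$,
and lie in the kernel of $\rho_X$ for every minimal $X \in \cF$.

Let $X \lessdot Y$. The group $H_1(C_{X,Y}; \Z/2)$ embeds in $H_1(C_{X,I}; \Z/2)$,
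which is a quotient of $H_1(\partial V; \Z/2)$.
The group $H_1(C_{X,Y}, \partial V_X) \cong H_1(V_Y)/H_1(V_X)$ is a subquotient of $H_1(V)$.
Thus $N$ acts trivially on both, as required in Proposition \ref{prop:criterion}.

For each $X \in \cF - \{I\}$, the curves $\alpha_j$ with $j \in X$ are independent in $H_1(\partial V_X; \Z/2)$.
We fix a homomorphism $\chi_X : \pi_1(\partial V_X) \to \{\pm 1\}$ that takes the value $-1$ on all of them.
Let $\mathcal{T}$ be the finite set of triples $t = (X, Y, \chi)$, where $X \lessdot Y$ and
$\chi$ is an extension of $\chi_X$ to $\pi_1(C_{X,Y})$.
Each $t \in \mathcal{T}$ gives a homomorphism
$$ \theta_t : N \to \GL(E_\chi(C_{X,Y}))/\{\pm 1\} , $$
which factors through $\rho_Y$.
We index the generators $x_a$ and the basis vectors $v_a$ by $a \in Y - X$.

\subsection{Commutators of slides}

For distinct $a, b \in I$, choose a simple arc in $\partial V$ that has both ends on $\alpha_a$,
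runs once over $h_b$, and otherwise lies in $P$.
A regular neighborhood of the union of this arc and $\alpha_a$, taken on the side of $P$, is a pair of pants.
Let $\sigma_{a,b} \in \MCG(V)$ be the corresponding slide of $h_a$ over $h_b$.
Similarly, an arc in $P$ from $\alpha_a$ to $\alpha_b$ determines an eyeglass twist
$\varepsilon_{a,b}$ with lenses $\alpha_a$ and $\alpha_b$.
It is a product of twists about meridians of $V$.
We record two facts, valid for every non-empty $Z \subset I$.
\begin{enumerate}
\item[(S1)]
If $a \notin Z$, then $\sigma_{a,b}$, and every eyeglass twist with a lens isotopic to $\alpha_a$,
preserves $V_Z$ and lies in the kernel of $\rho_Z$.
\item[(S2)]
Suppose that $f \in \MCG(V)$ restricts on $\partial V$ to a product of Dehn twists about curves
that miss the handles $h_c$ with $c \notin Z$.
Then $f$ preserves $V_Z$, and $\rho_Z(f)$ restricts on $\partial V_Z$ to the same product.
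\end{enumerate}
Fact (S1) is Lemma \ref{lem:pants} applied to $C_{Z,I}$.
For (S2), extend $f|_{\partial V}$ over $C_{Z,I}$ as a product map on $\partial V_Z \times [0,1]$
and as the identity on the handles, and apply Lemma \ref{lem:basic}.

\begin{lem}
\label{lem:elementary}
Let $t = (X, Y, \chi) \in \mathcal{T}$, and let $a, b \in Y - X$ be distinct.
There exist $s \in N$ and an integer $\kappa \neq 0$ such that, up to an overall sign,
$\theta_t(s)$ sends $v_a$ to $v_a + \kappa v_b$ and fixes the other basis vectors.
\end{lem}

\begin{proof}
Write $X = \{j_1, \ldots, j_q\}$, and note that $q \geq 1$.
Let $K$ be the group generated by $\sigma_{a,b}$ and the $\varepsilon_{a,j}$ with $j \in X$. Set
$$ s_0 = [ \cdots [[\sigma_{a,b}, \varepsilon_{a,j_1}], \varepsilon_{a,j_2}], \ldots, \varepsilon_{a,j_q}] \in K . $$
For each $j \in X$, the element $s_0$ is a product of $K$-conjugates of $\varepsilon_{a,j}^{\pm 1}$.
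In particular, it induces the trivial outer automorphism of $\pi_1(V)$.

We first show that $s_0$ preserves $V_Z$ for every $Z \in \cF - \{I\}$,
and that $\rho_Z(s_0) = 1$ if $Z$ is minimal. There are three cases.

If $a \notin Z$, then by (S1) every generator of $K$ preserves $V_Z$ and lies in the kernel of $\rho_Z$.

If $a \in Z$ and $Y \neq I$, then $Z \supset Y$ by (A2).
Thus $Z$ is not minimal, and every generator of $K$ preserves $V_Z$ by (S2).

If $a \in Z$ and $Y = I$, then $Z$ is neither $X$ nor $I$.
Since $X \lessdot I$, there is some $j \in X - Z$.
Every generator of $K$ fixes the isotopy class of $\alpha_j$, because $j \neq b$.
Hence every $K$-conjugate of $\varepsilon_{a,j}$ is an eyeglass twist with a lens isotopic to $\alpha_j$.
By (S1), $s_0$ preserves $V_Z$ and $\rho_Z(s_0) = 1$.

It follows that $s = s_0^M$ lies in $N$, where $M \geq 1$ is the order of the action of $s_0$ on
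$H_1(\partial V; \Z/2)$.

It remains to compute $\theta_t(s)$.
By (S1) and (S2), the generators of $K$ preserve $V_X$ and $V_Y$.
On $C_{X,Y}$ they induce slides of $h_a$, composed in the case of $\varepsilon_{a,j}$ with a twist about
the foot of $h_a$. These maps are the identity on $\partial V_X$.
In the notation of Section \ref{subsec:slides}, $\sigma_{a,b}$ induces $R_u$ and $\varepsilon_{a,j}$ induces $R_{m_j}$
on $\pi_1(C_{X,Y})$.
Here $u = y x_b^{\pm 1} y'$ with $y, y' \in \pi_1(\partial V_X)$,
and $m_j \in \pi_1(\partial V_X)$ is freely homotopic to $\alpha_j$.
Thus $d(u) = \pm v_b$ and $\chi(m_j) = -1$.
The element $s_0$ induces $R_w$, where
$$ w = [ \cdots [[u, m_{j_1}], m_{j_2}], \ldots, m_{j_q}] . $$
We have $\chi(w) = 1$, and $d(w) = \pm 2^q v_b$ by \eqref{eq:commutator}.
Therefore $s$ sends $v_a$ to $d(x_a w^M) = v_a \pm 2^q M v_b$ and fixes the other basis vectors.
\end{proof}

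\begin{lem}
\label{lem:irreducible}
If $Y \in \cF$ is not minimal, then $\rho_Y(G)$ is an irreducible subgroup of $\MCG(\partial V_Y)$.
\end{lem}

\begin{proof}
It suffices to show that no essential simple closed curve $\gamma$ in $\partial V_Y$ has a finite orbit.
Every simple closed curve in $P$ bounds a disk in $V$, so by (S2) the twist about it lies in $G$.
Hence $\rho_Y(G)$ contains the twists about all curves in the holed sphere $P_Y$
obtained from $\partial B$ by removing the feet of the $h_a$ with $a \in Y$.
A curve with a finite orbit has zero geometric intersection number with each of these curves.
It can therefore be isotoped into $P_Y$, and it is peripheral there.
So we may assume that $\gamma = \alpha_a$ for some $a \in Y$.

For $c \in Y - \{a\}$, the $m$th power of $\sigma_{c,a}$ sends $[\alpha_a]$ to
$[\alpha_a] \pm m [\alpha_c]$ in $H_1(\partial V_Y)$.
Thus $\alpha_a$ has an infinite orbit whenever some such $\sigma_{c,a}$ lies in $G$.
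This happens in each of the following situations.
\begin{itemize}
\item
There is a pair $X' \lessdot Y'$ with $a \in Y' \subset Y$ and $Y' \neq I$.
Choose $c \in Y' - X'$ different from $a$, using (A1).
By (A2), a member of $\cF$ either omits $c$ or contains both $c$ and $a$.
So $\sigma_{c,a} \in G$ by (S1) and (S2).
\item
Every member of $\cF$ contains $a$. Then the same argument applies to any $c \in Y - \{a\}$.
\end{itemize}
The first situation covers the case $Y \neq I$. Suppose now that $Y = I$ and that neither situation occurs.
Some member of $\cF$ omits $a$, so there is a pair $X \lessdot Y'$ with $a \in Y' - X$,
and necessarily $Y' = I$.
Choose $b \in I - X$ different from $a$, and a triple $t = (X, I, \chi)$.
Lemma \ref{lem:elementary} gives $s \in N$ such that $\theta_t(s^m)$ sends $v_b$ to $\pm(v_b + m \kappa v_a)$.
If $s^m$ fixed $\alpha_a$, then by Lemma \ref{lem:basic} it would preserve the complement of $h_a$ in $C_{X,I}$.
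Hence $\theta_t(s^m)$ would preserve the span of the $v_c$ with $c \neq a$. This forces $m = 0$.
\end{proof}

\subsection{Choosing the automorphism}

We need one element of $N$ that satisfies finitely many conditions at once.
Following an idea of Rivin \cite{Riv08}, we obtain irreducible characteristic polynomials
by reducing a random product modulo primes.

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Let $N' = [N, N]$, which is a normal subgroup of $G$.
Let $t = (X, Y, \chi) \in \mathcal{T}$, and let $r = r(t) \geq 2$ be the cardinality of $Y - X$.
By Lemma \ref{lem:elementary}, for every sufficiently large prime $p$
the image of $\theta_t(N)$ in $\PGL_r(\FF_p)$ contains all elementary matrices,
and so it contains $\PSL_r(\FF_p)$.
The latter group is non-abelian and simple for $p \geq 5$, and the quotient of $\PGL_r(\FF_p)$ by it is abelian.
Hence $\theta_t$ induces a surjection
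\begin{equation}
\label{eq:surjection}
N' \to \rho_Y(N') \to \PSL_r(\FF_p)
\end{equation}
for all large $p$.

In particular, for each non-minimal $Y \in \cF$, the group $\rho_Y(N')$ has arbitrarily large non-abelian finite simple quotients.
So it is infinite and not virtually cyclic.
By Lemma \ref{lem:irreducible} and Theorem \ref{thm:Ivanov}, it is non-elementary.

Choose large primes $p_t$ so that the groups $S_t = \PSL_{r(t)}(\FF_{p_t})$, $t \in \mathcal{T}$,
have pairwise different orders.
They are pairwise non-isomorphic simple groups, so the maps \eqref{eq:surjection} combine to a surjection
$$ \Theta : N' \to S = \prod_{t \in \mathcal{T}} S_t . $$
Each $S_t$ contains the class $z_t$ of a matrix with irreducible characteristic polynomial.
Indeed, write $p = p_t$ and $r = r(t)$.
The elements of norm $1$ in $\FF_{p^r}$ form a cyclic group of order $(p^r - 1)/(p-1) > p^{r-1}$.
A generator therefore lies in no proper subfield, and multiplication by it is such a matrix.

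Take a finitely generated subgroup $N_0 < N'$ such that $\Theta(N_0) = S$
and $\rho_Y(N_0)$ is non-elementary for every non-minimal $Y \in \cF$.
Let $(w_m)$ be the random walk on $N_0$ whose steps are uniformly distributed on
a finite symmetric generating set containing the identity.
As $m \to \infty$, the probability that $\Theta(w_m) = (z_t)_{t \in \mathcal{T}}$ tends to $1/|S|$.
By Theorem \ref{thm:Maher}, the probability that $\rho_Y(w_m)$ is pseudo-Anosov on $\partial V_Y$
for all non-minimal $Y$ tends to $1$.
Hence some $f \in N_0$ has both properties.

Since $f \in N$, it induces the trivial outer automorphism of $\pi_1(V)$ and satisfies (1) and (2).
For each $t$, the characteristic polynomial of $\theta_t(f)$ is irreducible modulo $p_t$, and hence over $\Q$.
Proposition \ref{prop:criterion} now shows that the automorphism induced on $C_{X,Y}$
has no closed reducing surface whenever $X \lessdot Y$.
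It is pseudo-Anosov on $\partial_e C_{X,Y} = \partial V_Y$, so it is generic.
\end{proof}

\subsection{Examples}

We obtain Theorems \ref{intro:many} and \ref{intro:length} by applying
Theorem \ref{thm:realization} to the following families.
In each case the automorphism is pseudo-Anosov on $\partial V$, because it is generic on $C_{X,I}$ for $X \lessdot I$.

\begin{ex}
Let $g \geq 3$, and let $\cF$ consist of $I$ and all its subsets of cardinality $\lfloor g/2 \rfloor$.
Condition (A1) holds because $g - \lfloor g/2 \rfloor \geq 2$, and (A2) is vacuous.
We obtain $\binom{g}{\lfloor g/2 \rfloor}$ pairwise non-isotopic closed decompositions $V \supset V_X$.
This proves Theorem \ref{intro:many}(1).
For $g = 3$, the automorphism is the identity on each of three solid tori,
and it is generic on the exterior of each.
\end{ex}

\begin{ex}
Let $g \geq 4$ and $\cF = \{ \{1\}, \{2,3\}, I \}$. Again (A1) holds and (A2) is vacuous.
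The pieces of the first decomposition are a solid torus and a compression body with boundary components
of genera $g$ and $1$.
Those of the second are a genus-$2$ handlebody and a compression body with boundary components of genera $g$ and $2$.
This proves Theorem \ref{intro:many}(2).
\end{ex}

\begin{ex}
Let $k \geq 2$ and $g \geq 2k+1$. Put $Y_i = \{1, \ldots, 2i+1\}$ for $0 \leq i \leq k-1$, and let
$$ \cF = \{ \{g\}, Y_0, Y_1, \ldots, Y_{k-1}, I \} . $$
The maximal chains are $\{g\} \lessdot I$ and $Y_0 \lessdot \cdots \lessdot Y_{k-1} \lessdot I$,
and (A1) holds along both.
A member of $\cF$ that meets $Y_i - Y_{i-1}$ is either $I$ or some $Y_l$ with $l \geq i$, so (A2) holds as well.
The two chains give closed decompositions of lengths $1$ and $k$.
This proves Theorem \ref{intro:length}.
\end{ex}

\section{Generic automorphisms with reducible powers}
\label{sec:powers}

In this section we prove Theorem \ref{intro:power} and Corollary \ref{intro:canonical}.
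The automorphism $\phi$ will permute several closed reducing surfaces of $\phi^n$ cyclically.
To see that it has none of its own, we use a second homological criterion.

\begin{lem}
\label{lem:transvection}
Let $\phi$ be an automorphism of a handlebody $V$ of genus $g$, and let $p > g$ be a prime.
Suppose that the characteristic polynomial of $\phi$ on $H_1(V; \Q)$ is irreducible,
and that some power $\phi^n$ acts on $H_1(\partial V; \FF_p)$ as a non-trivial transvection.
Then $\phi$ has no closed reducing surface.
\end{lem}

\begin{proof}
Suppose that $\phi$ preserves a proper sub-compression body $Q$,
and let $U_1, \ldots, U_k$ be the components of $\Cl(V - Q)$.
They are handlebodies of positive genus, and $V$ is obtained from their union by attaching $1$-handles.
Thus $\bigoplus_j H_1(U_j; \Q)$ embeds in $H_1(V; \Q)$.
By irreducibility, $\phi$ permutes the $U_j$ transitively, and their genera add up to $g$.
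So exactly $k-1$ one-handles are attached, and $2 \leq k \leq g$ because $Q$ is not a collar.

It follows that the inclusions of $\partial V$ and of $\partial_i Q$ into $Q$ both induce isomorphisms on $H_1$.
We obtain a splitting
$$ H_1(\partial V; \FF_p) \cong \bigoplus_{j=1}^k H_1(\partial U_j; \FF_p) $$
whose summands are permuted cyclically by $\phi$.
The endomorphism $\phi_*^{nk} - 1$ preserves each summand and commutes with $\phi_*$.
Its rank is therefore divisible by $k$.
On the other hand, $\phi_*^{nk}$ is a non-trivial transvection since $k < p$, so this rank is $1$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:power}]
Let $g = 2n$. We use the notation of Section \ref{subsec:families}, with indices taken modulo $g$.
Place the handles symmetrically about an axis of $B$, so that a rotation $\iota$ of $V$ of order $n$
carries $h_a$ to $h_{a+2}$ and $\alpha_a$ to $\alpha_{a+2}$.
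Orient each $\alpha_a$ as a boundary component of $P$.
Let $e_1, \ldots, e_g$ be the basis of $H_1(V)$ given by the cores of the handles, oriented so that
$\iota_* e_a = e_{a+2}$.
Put $X_i = I - \{2i-1, 2i\}$, and let $G$ be the group associated with the admissible family
$\{X_1, \ldots, X_n, I\}$.
The rotation $\iota$ permutes the $V_{X_i}$, so it normalizes $G$.

Let $\gamma \subset P$ be a simple closed curve that separates $\alpha_1, \alpha_3, \ldots, \alpha_{g-1}$
from the other components of $\partial P$.
Its class $\pm([\alpha_1] + [\alpha_3] + \cdots + [\alpha_{g-1}])$ in $H_1(\partial V)$ is primitive and fixed by $\iota$.
The twist $\tau_\gamma$ lies in $G$ by (S2), and it acts trivially on $H_1(V)$.
The slides $\sigma_{1,2}$ and $\sigma_{2,1}$ also lie in $G$, by (S1) for $X_1$ and by (S2) for the other $X_i$.
After inverting them if necessary, we may assume that they act on $H_1(V)$ by
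$e_1 \mapsto e_1 + e_2$ and by $e_2 \mapsto e_2 + e_1$, respectively, fixing the other basis vectors.

Fix a prime $p > g$, and for an integer $m$ set
$$ \phi_0 = \iota \, \tau_\gamma \, \sigma_{1,2}^{\,p} \, \sigma_{2,1}^{\,pm} . $$
The product $\sigma_{1,2}^{\,p} \sigma_{2,1}^{\,pm}$ acts on the span of $e_1$ and $e_2$
with determinant $1$ and trace $2 + p^2 m$.
Hence the characteristic polynomial of $\phi_0$ on $H_1(V)$ is
$$ x^{2n} - (2 + p^2 m) x^n + 1 = (x^n - 1)^2 - p^2 m x^n . $$
As a polynomial in $m$ and $x$ this is irreducible, being of degree one in $m$ with coprime coefficients.
By Hilbert's irreducibility theorem we can fix an integer $m$ for which it is irreducible in $\Q[x]$.

Each slide restricts on $\partial V$ to a product of two commuting twists,
so its $p$th power acts trivially on $H_1(\partial V; \FF_p)$.
The actions of $\iota$ and $\tau_\gamma$ on this space commute.
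Thus $\phi_0^n$ acts on it in the same way as $\tau_\gamma^n$, that is, as a non-trivial transvection.

Let $J$ be the normal subgroup of $G$ that acts trivially on $H_1(\partial V; \Z)$.
Choose disjoint curves in $P$, one enclosing the two feet of $h_1$ and one enclosing the two feet of $h_2$.
They are separating, essential and non-isotopic in $\partial V$,
so the twists about them generate a subgroup $\Z^2$ of $J$.
By Lemma \ref{lem:irreducible} and Theorem \ref{thm:Ivanov}, $J$ is non-elementary.
Lemma \ref{lem:coset} provides an element $\phi \in \phi_0 J$ that is pseudo-Anosov on $\partial V$.
It has the same action on homology as $\phi_0$, so it is generic by Lemma \ref{lem:transvection}.

Finally, $\phi \in \iota G$ and $\iota^n = 1$, so $\phi^n \in G$.
Each $\partial V_{X_i}$ is therefore a closed reducing surface for $\phi^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:canonical}]
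Let $\phi$ be as in Theorem \ref{intro:power}, and put $f = \phi^n$.
Then $f$ is pseudo-Anosov on $\partial V$ and not generic.
An assignment $R$ as in the statement would satisfy $\phi(R(f)) = R(\phi f \phi^{-1}) = R(f)$.
Thus $R(f)$ would be a closed reducing surface for the generic automorphism $\phi$, which is impossible.
\end{proof}

By \cite{CL85}, an automorphism of $V$ that is pseudo-Anosov on $\partial V$ is generic on only finitely many
sub-compression bodies. Theorem \ref{intro:many} shows that their number can be exponential in the genus.
We close with the question of whether it can be larger.

\begin{ques}
Is there a constant $c$ such that, for all $g$, every automorphism of the genus-$g$ handlebody
is generic on at most $c^g$ isotopy classes of sub-compression bodies?
\end{ques}

\end{document}
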